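\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rot}{\operatorname{rot}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{On transverse knots distinguished by branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the contact cyclic branched covers of transverse knots that have the same smooth type and self-linking number. We show that a negative flype never changes these covers, whatever the degree and the number of strands. In general, however, the classical invariants do not determine the covers; this answers a question of Harvey, Kawamuro and Plamenevskaya. There are hyperbolic knots with arbitrarily many transverse representatives of maximal self-linking number whose $p$-fold covers are Stein fillable and pairwise non-contactomorphic for every $p\geq 2$. The classical invariants do not even determine whether the covers are tight.
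\end{abstract}

\maketitle

\section{Introduction}

A transverse link $L$ in $(S^3,\xi_{std})$ gives rise to a sequence of closed contact 3-manifolds: for each $p\geq 2$, the standard contact structure lifts to a contact structure $\xi_p(L)$ on the $p$-fold cyclic branched cover $\Sigma_p(L)$.

The two classical invariants, the smooth type and the self-linking number $sl$, do not classify transverse knots \cite{EH,BM,NOT}, and one may hope that the covers see some of the difference. Harvey, Kawamuro and Plamenevskaya raised the following question \cite[Question 1.1]{HKP}. Kegel and Nonino recently listed it as open \cite[Question 1.9]{KN}.

\begin{question}\label{quest}
Let $L_1$, $L_2$ be transverse knots with the same classical invariants, and let $p\geq 2$. Must $(\Sigma_p(L_1),\xi_p(L_1))$ and $(\Sigma_p(L_2),\xi_p(L_2))$ be contactomorphic?
\end{question}

The known results point toward a positive answer. The two plane fields are always homotopic, so the answer is yes when both covers are overtwisted \cite{HKP,KN}. The main theorem of \cite{HKP} gives a positive answer for pairs coming from Legendrian mirrors. It also does so for $n$-braids related by a \emph{negative flype},
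\begin{equation}\label{flype}
L_1=\sigma_1^m\, v\,\sigma_1^{-1}w,\qquad L_2=\sigma_1^{-1}v\,\sigma_1^m\, w,
\end{equation}
where $m\in\ZZ$ and $v,w$ are words in $\sigma_2,\dots,\sigma_{n-1}$, provided that $p=2$ or $n=3$. Our first result removes this restriction.

\begin{theorem}\label{thm-flype}
If two transverse links are related by a negative flype, then their $p$-fold cyclic branched covers are contactomorphic for all $p\geq2$.
\end{theorem}

By \cite{LNS}, the same then holds for the $SZ$ moves on Legendrian approximations. So the two usual sources of transversely non-simple knots cannot give a counterexample. Nevertheless, the answer to Question~\ref{quest} is negative, for all $p$ at once.

\begin{theorem}\label{thm-stein}
There is an integer $g$ with the following property. For every $N$, some hyperbolic, strongly quasipositive knot of genus $g$ has transverse representatives $L_1,\dots,L_N$, all with the maximal self-linking number $2g-1$, such that for every $p\geq 2$ the manifolds $(\Sigma_p(L_i),\xi_p(L_i))$ are Stein fillable and pairwise non-contactomorphic.
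\end{theorem}

Here we also rule out contactomorphisms that reverse the co-orientation. One cannot ask for infinitely many $L_i$, since only finitely many transverse knots have given classical invariants (a result of Guyard; see \cite[Section 5]{KN}). If the self-linking number is allowed to be non-maximal, the covers can differ in a cruder way.

\begin{theorem}\label{thm-tight}
There are transverse knots $L_1$, $L_2$ with the same classical invariants such that, for every $p\geq 2$, $\xi_p(L_1)$ is tight and $\xi_p(L_2)$ is overtwisted.
\end{theorem}

For Theorem~\ref{thm-flype}, we reduce all flypes to a single move on three strands. This move changes a Legendrian graph in the cover, and we undo the change by bypasses that break the cyclic symmetry (Section~\ref{sec-flype}). Theorem~\ref{thm-tight} comes from contact structures invariant under a circle action (Section~\ref{sec-tight}). The knots of Theorem~\ref{thm-stein} come from the binding of an open book for $S^1\times S^2$, by Legendrian surgery on different stabilizations of one curve. Their covers have a second Stein filling, besides the obvious one, and this filling detects the signs of the stabilizations (Section~\ref{sec-stein}).

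We build on the description of the covers by open books and surgeries in \cite{Pla,HKP}. The convex surface argument in Section~\ref{sec-flype} follows the approach of Lambert-Cole and O'Donnol to planar Legendrian graphs \cite{LO}. The braid $\rho$ in Section~\ref{sec-stein} is a version of the swap maps of Baker, Etnyre and Van Horn-Morris \cite{BEV} and of Baykur and Van Horn-Morris \cite{BV}, who used them to produce different factorizations of one mapping class. Telling contact structures apart by the Chern classes of Stein fillings goes back to Lisca and Mati\'c \cite{LM}.

\section{Preliminaries}

This section sets up notation and lists the results from contact topology that we use. General references are \cite{Et,GS,Ho1}.

\subsection{Transverse knots as braids}
We identify a braid word with its transverse closure and write $\sim$ for transverse isotopy. Conjugation and positive stabilization preserve the transverse type. In particular, we may add a new first strand and insert a single letter $\sigma_1$ anywhere in a word in $\sigma_2,\sigma_3,\dots$. The self-linking number is the exponent sum minus the number of strands. For a link, it equals the sum of the self-linking numbers of the components plus twice the sum of their pairwise linking numbers.

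\subsection{Open books and contact surgery}
Let $D_\lambda$ denote the right-handed Dehn twist about a curve $\lambda$. We call a mapping class \emph{positive} if it is a product of such twists. An open book $(S,\phi)$ with positive monodromy supports a Stein fillable contact structure. A non-separating curve $\lambda$ on a page can be made Legendrian, with contact framing equal to the page framing. Contact $(\mp1)$ surgery on it replaces $\phi$ by $\phi D_\lambda^{\pm1}$.

Legendrian surgery, which is contact $(-1)$ surgery, preserves Stein fillability. It also preserves tightness of closed manifolds, by Wand's theorem \cite{Wa}. We will need the adjunction inequality: a homologically nontrivial embedded sphere $A$ in a Stein domain $X$ satisfies
\begin{equation}\label{adj}
A\cdot A+|\langle c_1(X),A\rangle|\leq -2
\end{equation}
(see \cite[Section 11.4]{GS}).

\subsection{Convex spheres}\label{sub-convex}
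A convex sphere in a tight manifold has a connected dividing set $\Gamma$. Suppose that an arc in the sphere meets $\Gamma$ in its endpoints and one other point. Near this arc, $\Gamma$ looks like three parallel chords of a hexagon. Pushing the sphere across a bypass along the arc rotates this picture by one sixth of a turn, in a direction that depends on the side of the bypass. If the new dividing set is again connected, the bypass is called trivial. Trivial bypasses always exist \cite[Section 1]{Ho2}.

We also use Giroux flexibility \cite{Ho1} and Eliashberg's theorem that a tight contact structure on a ball is determined by the characteristic foliation of its boundary \cite{El}.

\subsection{The induced contact structure}\label{sub-induced}
Away from the branch locus, $\xi_p(L)$ is the pull-back of $\xi_{std}$. If $L$ is a closed braid, then $\xi_p(L)$ is supported by the lift of the disk open book. Each $\sigma_j$ lifts to $p-1$ right-handed Dehn twists, along curves in the preimage of the corresponding arc \cite[Lemma 3.1]{HKP}. Similarly, the $p$-fold cyclic cover of an open book $(S,\phi)$, branched along the binding, is $(S,\phi^p)$. If $L$ is a transverse stabilization, then $\xi_p(L)$ is overtwisted \cite[Theorem 1.3]{HKP}.

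Let $c$ be a Legendrian arc that meets $L$ exactly in its endpoints. Near $c$, the link looks like two neighboring strands of a braid, so we can insert a positive crossing there. We call this \emph{attaching a positive band} along $c$. It raises $sl$ by one. The band makes one left-handed half twist relative to the contact planes, and stabilizing $c$ adds a full left-handed twist. The cover changes by Legendrian surgery on $p-1$ curves near the preimage of $c$ \cite[Remark 3.3 and Theorem 3.4]{HKP}.

\section{Negative Flypes}\label{sec-flype}

\subsection{Reduction to one move}
Put
$$
U_1=\sigma_1^2\sigma_2\sigma_1^{-1},\qquad U_2=\sigma_1^{-1}\sigma_2\sigma_1^2 .
$$

\begin{lemma}\label{lem-reduce}
If $L_1,L_2$ are as in \eqref{flype}, then $L_1\sim U_1u$ and $L_2\sim U_2u$ for some word $u$ in $\sigma_2,\sigma_3,\dots$.
\end{lemma}

\begin{proof}
We begin with a computation from \cite[Section 5.2]{HKP}. Let $v^+,w^+$ be $v,w$ with all indices raised by one; these words commute with $\sigma_1$. For any $m,l\in\ZZ$, a positive stabilization and a conjugation give
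\begin{align*}
\sigma_1^mv\sigma_1^lw
&\sim\sigma_2^m(\sigma_2^{-1}\sigma_1\sigma_2)v^+\sigma_2^lw^+
=\sigma_1\sigma_2\sigma_1^{m}v^+\sigma_1^{-1}\sigma_2^lw^+\\
&\sim\sigma_2v^+\sigma_1^m(\sigma_1^{-1}\sigma_2^l\sigma_1)w^+
=\sigma_2v^+\sigma_1^m\sigma_2\sigma_1^l\sigma_2^{-1}w^+ .
\end{align*}
Thus
\begin{equation}\label{red}
\sigma_1^mv\sigma_1^lw\sim\sigma_1^m\sigma_2\sigma_1^l\,w',\qquad w'=\sigma_2^{-1}w^+\sigma_2v^+,
\end{equation}
where $w'$ does not depend on $m$ or $l$. In particular, \emph{positive} flypes are transverse isotopies: $\sigma_1^mv\sigma_1w\sim\sigma_1v\sigma_1^mw$. Indeed, by \eqref{red} the two sides become $\sigma_2\sigma_1\sigma_2^mw'$ and $\sigma_2^m\sigma_1\sigma_2w'$, and both destabilize to $\sigma_2^{m+1}w'$.

Now apply \eqref{red} to $L_1$ and $L_2$, and then a positive flype:
\begin{align*}
L_1&\sim\sigma_1^{m-1}\sigma_2^{-1}\sigma_1\sigma_2w'
\sim\sigma_1\sigma_2^{-1}\sigma_1^{m-1}\sigma_2w'
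=\sigma_1^2\sigma_2^{m-1}\sigma_1^{-1}w',\\
L_2&\sim\sigma_2\sigma_1\sigma_2^{-1}\sigma_1^{m-1}w'
\sim\sigma_2\sigma_1^{m-1}\sigma_2^{-1}\sigma_1w'
=\sigma_1^{-1}\sigma_2^{m-1}\sigma_1^{2}w'.
\end{align*}
One more application of \eqref{red}, with $v=\sigma_2^{m-1}$, finishes the proof.
\end{proof}

\subsection{A Legendrian graph in the cover}
The 3-braids $U_1,U_2$ are conjugate to $\sigma_1\sigma_2$. Their closures are therefore unknots with $sl=-1$, and both covers are $(S^3,\xi_{std})$.

Let $P$ be the disk page at which the braids are closed up, with marked points $x_1,x_2,x_3$ in a row. Let $c\subset P$ be the segment from $x_2$ to $x_3$, and let $P'\subset P$ be a half-disk that contains $c$ but not $x_1$. Denote the preimages of $c\subset P'\subset P$ by $\Theta\subset R\subset\tilde P$. The graph $\Theta$ has two vertices, joined by $p$ edges.

In constructing the two contact structures from their open books, we use the same deck-invariant Liouville form on $\tilde P$. We choose it so that $R$ is a Liouville subdomain with skeleton $\Theta$. The two covers are then identified near $\tilde P$, and $\Theta$ is a Legendrian graph with ribbon $R$. The contact planes are tangent to $R$ at the vertices and do not twist relative to $R$ along the edges.

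\begin{lemma}\label{lem-sphere}
For $U=U_1$ or $U_2$, there is a sphere $\mathcal S_0\supset c$ that meets the closure of $U$ only at the ends of $c$, where it is tangent to $P$, and such that $P$ makes three left-handed half twists relative to $\mathcal S_0$ along $c$.
\end{lemma}

\begin{proof}
We have $U_1=\sigma_1(\sigma_1\sigma_2\sigma_1^{-1})$ and $U_2=(\sigma_1^{-1}\sigma_2\sigma_1)\sigma_1$. So the closure of $U$ bounds a disk $F$, disjoint from the interior of $c$, made of three disks and two bands. (The three disks leave the row of marked points on the side opposite to the long band.) Adding a positive band along $c$ gives an annulus bounded by the closure of $U\sigma_2$. In this closed braid, one strand forms an unknotted component, whose linking number with the other component is $2$. Hence the annulus is unknotted, with framing $-2$.

The core of the annulus is $c\cup c^*$, where $c^*$ is an arc in $F$. Choose a sphere $\mathcal S_0$ containing this unknot and transverse to $F$ along $c^*$. After an isotopy that shrinks $F$ toward $c^*$, the sphere meets $\partial F$ only at the ends of $c$, and we can tilt it to be tangent to $P$ there. All four left-handed half twists of the annulus relative to $\mathcal S_0$ now occur along $c$. One of them is the twisting of the positive band relative to $P$. The other three are the twisting of $P$ relative to $\mathcal S_0$.
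\end{proof}

\begin{lemma}\label{lem-graph}
There is a contactomorphism $\Sigma_p(U_1)\to\Sigma_p(U_2)$ that is the identity near $\Theta$.
\end{lemma}

\begin{proof}
In each cover, the preimage $\mathcal S$ of $\mathcal S_0$ is a sphere containing $\Theta$. The graph cuts it into $p$ bigons, which the deck group permutes cyclically. By Lemma~\ref{lem-sphere}, we may assume that the two spheres agree near $\Theta$, and that the contact planes turn monotonically through three left-handed half twists along each edge. Perturb one bigon away from its boundary to make it convex, and move the other bigons equivariantly. Then $\mathcal S$ is convex, its dividing set $\Gamma$ crosses each edge three times, and $\Gamma$ has the same pattern in every bigon.

Number the crossing points on each edge $1,2,3$, starting from a fixed vertex. In a bigon, write $1,2,3$ for the points on the left edge and $1',2',3'$ for those on the right edge. Since $\Gamma$ is connected, it meets the bigon in three arcs. There are five possible patterns:
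\begin{gather*}
\{12,\,33',\,1'2'\},\qquad\{23,\,11',\,2'3'\},\\
\mathsf I=\{11',\,22',\,33'\},\qquad
\mathsf S=\{12,\,31',\,2'3'\},\qquad
\mathsf Z=\{23,\,13',\,1'2'\}.
\end{gather*}
If any of the first three is repeated in every bigon, then $\Gamma$ is disconnected. Recording the bigons in cyclic order, we conclude that the pattern on $\mathcal S$ is $\mathsf S^p$ or $\mathsf Z^p$.

We claim that $\mathsf Z^p$ can be changed to $\mathsf S^p$ by an isotopy of $\mathcal S$ supported away from $\Theta$. Consider the sequence
$$
\mathsf Z^p,\ \ \mathsf I\,\mathsf Z^{p-1},\ \dots,\ \mathsf I^{p-1}\mathsf Z,\ \ \mathsf I^{p-1}\mathsf S,\ \dots,\ \mathsf I\,\mathsf S^{p-1},\ \ \mathsf S^p .
$$
Every word in it describes a connected dividing set. Indeed, the letters $\mathsf I$ can be ignored. In a nonempty word in $\mathsf S$, the curve crosses an edge at $1,2,3$ in turn and then moves on to the next edge. In a nonempty word in $\mathsf Z$, it does the same in the order $3,2,1$.

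Consecutive words differ in one bigon. The patterns $\mathsf I,\mathsf S,\mathsf Z$ are the three positions of three parallel chords in a hexagon. So consecutive words differ by a bypass along an arc in the interior of that bigon, attached from a suitable side. Both dividing sets are connected, so this bypass is trivial, and it exists by Subsection~\ref{sub-convex}. It is disjoint from $\Theta$, and the claim follows.

We may now assume that both spheres have the pattern $\mathsf S^p$. Apply Giroux flexibility in each bigon to match their characteristic foliations. The identification near $\Theta$ then extends to a contactomorphism between neighborhoods of the spheres. By Eliashberg's theorem, it extends over the two complementary balls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-flype}]
By Lemma~\ref{lem-reduce}, it suffices to compare the covers of $U_1u$ and $U_2u$. The ribbon $R$ has a neighborhood $R'\times[-\epsilon,\epsilon]$ with contact form $dt+\vartheta$, where $(R',\vartheta)$ is a slightly larger Liouville domain. If $Z$ is the Liouville field, then the contact vector field $-t\partial_t-Z$ shrinks this neighborhood toward $\Theta$. Cut off its Hamiltonian, in the same way in both covers, and conjugate the map of Lemma~\ref{lem-graph} by the resulting flow. This gives a contactomorphism $\Sigma_p(U_1)\to\Sigma_p(U_2)$ that is the identity on a neighborhood of $R$.

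The disk page for $U_iu$ is obtained from $P$ by enlarging $P'$ across $P'\cap\partial P$ to make room for the other strands, and $u$ is supported in the enlarged half-disk. Upstairs, we attach 1-handles to $\tilde P$ along $\partial R\cap\partial\tilde P$. We then compose the monodromy with Dehn twists about curves that lie in the union of $R$ and these handles.

In contact terms, we first attach Weinstein 1-handles to $\Sigma_p(U_i)$ at points of $\partial R$. We then perform contact $(\pm1)$ surgeries on push-offs of those curves. All of this takes place in a thin neighborhood of $R$, and in the same way for $i=1,2$. So the contactomorphism induces one from $\Sigma_p(U_1u)$ to $\Sigma_p(U_2u)$.
\end{proof}

\section{Tight and Overtwisted Covers}\label{sec-tight}

We first find a link with non-maximal self-linking number and tight covers, and then join its components by bands.

View $S^3$ as the unit sphere in $\mathbb C^2$, with contact form $\alpha=r_1^2d\theta_1+r_2^2d\theta_2$. The vector field $X=\partial_{\theta_1}-2\partial_{\theta_2}$ generates a circle action that preserves $\alpha$. Its only exceptional orbit is $\{z_1=0\}$, of order two. The function $\alpha(X)=r_1^2-2r_2^2$ vanishes on a torus, which divides $S^3$ into solid tori $V_\pm=\{\pm\alpha(X)>0\}$. Let $T(k,l)$ be the transverse link consisting of $k$ regular orbits in $V_+$, oriented by $X$, and $l$ regular orbits in $V_-$, oriented by $-X$.

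\begin{lemma}\label{lem-link}
The oriented links $T(2,3)$ and $T(3,2)$ are smoothly isotopic, and $sl(T(3,2))=sl(T(2,3))+2$. The contact structure $\xi_p(T(2,3))$ is tight for every $p\geq2$.
\end{lemma}

\begin{proof}
Complex conjugation is isotopic to the identity of $S^3$ and reverses $X$. Regular orbits can be moved freely by smooth isotopies. This proves the first statement.

An orbit in $V_+$ is transversely isotopic to $\{z_2=0\}$, so it has $sl=-1$. A regular orbit in $V_-$ is the closure of the 2-braid $\sigma_1^{-1}$, so it has $sl=-3$. The components of $T(3,2)$ and $T(2,3)$ thus contribute $-9$ and $-11$ respectively, and the linking numbers agree.

Since $T(2,3)$ is a union of orbits, $X$ lifts to a periodic vector field on $\Sigma_p(T(2,3))$ that preserves $\xi_p$. The base of this Seifert fibration covers the orbifold $S^2(2,p,p,p,p,p)$. Hence $\Sigma_p(T(2,3))$ is finitely covered by a circle bundle over a closed surface $F$ of genus at least two, and the lifted contact structure is invariant.

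Let $\Gamma\subset F$ be the curve over which the fibers are Legendrian. Each component of $F\setminus\Gamma$ covers one of the orbifolds $D^2(p,p)$ and $D^2(2,p,p,p)$. These have non-positive Euler characteristic, so no component is a disk. By a theorem of Giroux \cite[Section 4]{Gi}, an invariant contact structure on a circle bundle over a closed orientable surface $F\neq S^2$ is universally tight if no component of $F\setminus\Gamma$ is a disk. A contact structure with a tight cover is tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tight}]
Choose four disjoint Legendrian arcs $c_j'$ that connect the five components of $T(3,2)$. Carry them along a smooth isotopy to $T(2,3)$, and approximate the resulting arcs by Legendrian arcs $c_j$. Under this isotopy, the positive bands along $c_j$ and $c_j'$ have the same core. Both are compatible with the orientation of the link, so they differ by some number of full twists. After stabilizing $c_j$ or $c_j'$, we may assume that they agree.

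Attach these bands to $T(2,3)$ and $T(3,2)$. We get smoothly isotopic transverse knots $L_1$ and $L'$ with $sl(L')=sl(L_1)+2$. The cover of $L_1$ is obtained from that of $T(2,3)$ by Legendrian surgery, so it is tight by Lemma~\ref{lem-link} and Wand's theorem. Let $L_2$ be the transverse stabilization of $L'$. It has the same classical invariants as $L_1$, and all its covers are overtwisted.
\end{proof}

\section{Distinguishing Stein Fillable Covers}\label{sec-stein}

We now construct the knots of Theorem~\ref{thm-stein}. Their covers will be told apart by the rotation numbers of certain Legendrian curves.

\subsection{An open book for $S^1\times S^2$}

\begin{prop}\label{prop-ob}
There are an open book $(S,\phi)$ and a non-separating curve $\lambda\subset S$ such that
\begin{enumerate}
\item $(S,\phi)$ is obtained by positive stabilizations from an annulus with core $\lambda$ and trivial monodromy;
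\item $\partial S$ is connected and $\phi$ is freely isotopic to a pseudo-Anosov map;
\item $\phi^pD_\lambda^{-1}$ is positive for every $p\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
In the braid group $B_6$, put
$$
\gamma_i=\sigma_i^{-1}\sigma_{i+1}^{-1}\sigma_{i+2}\sigma_{i+1}\sigma_i\quad(i=1,2,3),\qquad\rho=\gamma_1\gamma_2\gamma_3 .
$$
Each $\gamma_i$ is conjugate to a generator, so $\rho$ is quasipositive. Moving the negative letters to the left gives
$$
\rho=(\sigma_2\sigma_1)^{-3}(\sigma_3\sigma_2\sigma_1)(\sigma_4\sigma_3\sigma_2)(\sigma_5\sigma_4\sigma_3).
$$
This is a negative full twist on the first three strands, followed by the braid that exchanges the two triples of strands. Therefore
$$
\rho\,\sigma_i=\sigma_{i+3}\,\rho,\qquad\rho\,\sigma_{i+3}=\sigma_i\,\rho\qquad(i=1,2).
$$
Let $\beta=\sigma_1\rho$ and $h=\sigma_4\sigma_5\sigma_4$. Then $h$ commutes with $\rho^2$ and $\sigma_2$, and it conjugates $\sigma_5$ to $\sigma_4$. Hence
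\begin{equation}\label{key}
\beta^2\sigma_2^{-1}=\sigma_1\sigma_4\rho^2\sigma_2^{-1}
=\sigma_1\,h(\sigma_5\rho^2\sigma_2^{-1})h^{-1}
=\sigma_1\,h\rho\,(\sigma_2\rho\sigma_2^{-1})h^{-1},
\end{equation}
and this braid is quasipositive.

Let $S_0$ be a regular neighborhood of a chain of curves $c_1,\dots,c_5$. Map $B_6$ to its mapping class group by $\sigma_i\mapsto D_{c_i}$, and let $\phi_0$ be the image of $\beta$. Put $\lambda=c_2$. We can build $S_0$ from a neighborhood of $\lambda$ by attaching one handle for each of $c_1,c_3,c_4,c_5$, in this order. The factors $\sigma_1,\gamma_1,\gamma_2,\gamma_3$ of $\beta$ map to twists about curves that run once over the corresponding handle and miss the later ones. So $(S_0,\phi_0)$ satisfies (1). By \eqref{key}, $\phi_0^2D_\lambda^{-1}$ is positive.

This last property survives a positive stabilization $\phi\mapsto\phi D_c$, because
$$
(\phi D_c)^2D_\lambda^{-1}=D_{\phi(c)}\cdot\phi^2D_\lambda^{-1}\cdot D_{D_\lambda(c)} .
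$$
Colin and Honda \cite{CH} proved that every open book has an iterated positive stabilization with connected binding and pseudo-Anosov monodromy. Let $(S,\phi)$ be such a stabilization of $(S_0,\phi_0)$. Since $\phi$ and $\phi^2D_\lambda^{-1}$ are positive, (3) follows.
\end{proof}

\subsection{The knots}
Fix $(S,\phi)$ and $\lambda$ as above. Let $g$ be the genus of $S$ and let $B$ be the binding. By (1), the open book describes $M=S^1\times S^2$ with its Stein filling $S^1\times B^3$, and $\lambda$ is isotopic to $S^1\times\{pt\}$.

Let $\Lambda$ be an oriented Legendrian realization of $\lambda$ on a page, and let $\Lambda'$ be its Legendrian push-off to a nearby page. Choose a thin tubular neighborhood $\nu$ of $\Lambda'$ that misses the page containing $\Lambda$. For $a,b\geq0$, stabilize $\Lambda'$ inside $\nu$, $a$ times positively and $b$ times negatively, and perform Legendrian surgery on the result. Every integral surgery on $S^1\times\{pt\}$ gives $S^3$. The new contact structure is Stein fillable, so it is $\xi_{std}$. Thus $B$ becomes a transverse knot
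$$
K_{a,b}\subset(S^3,\xi_{std}).
$$

Smoothly, we have refilled $\nu$ along a slope $s_k$ that depends only on $k=a+b$; distinct $k$ give distinct slopes. So the smooth type of $K_{a,b}$ depends only on $k$. The page containing $\Lambda$ survives the surgery, and is a Seifert surface for $K_{a,b}$ that is the ribbon of a Legendrian graph. Hence $sl(K_{a,b})=2g-1$. By Bennequin's inequality, this value is maximal and the knot has genus $g$. The knot is strongly quasipositive by \cite{BI}.

Write $Y_{p,k}$ for the smooth manifold $\Sigma_p(K_{a,b})$, and $\xi_{a,b}$ for its contact structure. The cover $(S,\phi^p)$ of $M$ contains $p$ disjoint lifts of $\nu$. The manifold $(Y_{p,k},\xi_{a,b})$ is obtained from it by Legendrian surgery inside each of them, and so it is Stein fillable.

The curve $\Lambda$ lifts to curves $\Lambda_1,\dots,\Lambda_p\subset Y_{p,k}$. They are Legendrian for every $\xi_{a,b}$ with $a+b=k$. As $\Lambda$ has linking number zero with $K_{a,b}$, it bounds a surface in the knot complement. Lifting this surface shows that
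\begin{equation}\label{null}
[\Lambda_1]+\dots+[\Lambda_p]=0\in H_1(Y_{p,k}).
\end{equation}

\subsection{Rotation numbers}
We write $\rot_\tau$ for the rotation number with respect to a global trivialization $\tau$ of a contact structure.

\begin{lemma}\label{lem-rot}
There is a trivialization $\tau$ of $\xi_{a,b}$ with $\rot_\tau(\Lambda_i)=b-a$ for all $i$.
\end{lemma}

\begin{proof}
The surgery handle turns $S^1\times B^3$ into a contractible Stein filling of $S^3$. Trivialize the determinant line of its tangent bundle. This trivializes the contact structures on $M$ and on $S^3$, compatibly outside $\nu$. The attaching circle has rotation number zero, because the trivialization extends over the handle. Hence $\Lambda'$ and $\Lambda$ have rotation number $b-a$.

Pull this trivialization back to the complement of the branch locus in $Y_{p,k}$. A lift of the Seifert surface defines a map from this complement to $S^1$. The map has degree one on a meridian and degree zero on each $\Lambda_i$. After twisting by a suitable power of it, the trivialization extends across the branch locus, and the rotation numbers of the $\Lambda_i$ are unchanged.
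\end{proof}

The next lemma is the only place where we use Proposition~\ref{prop-ob}(3).

\begin{lemma}\label{lem-peak}
Suppose that a smooth isotopy of $Y_{p,k}$ takes $\Lambda_i$ to a knot $J$ that is Legendrian for $\xi_{a,b}$. Let $t$ be the contact framing of $J$ minus the transported contact framing of $\Lambda_i$. Then
$$
t+|\rot_\tau(J)-\rot_\tau(\Lambda_i)|\leq0 .
$$
\end{lemma}

\begin{proof}
Surgeries on disjoint knots commute. So contact $(+1)$ surgery on $\Lambda_i$ in $(Y_{p,k},\xi_{a,b})$ yields a manifold that is obtained from the open book $(S,\phi^pD_\lambda^{-1})$ by Legendrian surgery. This manifold is Stein fillable by Proposition~\ref{prop-ob}(3). We can undo the $(+1)$ surgery by a Legendrian surgery \cite{DG}. This gives a Stein filling $X$ of $(Y_{p,k},\xi_{a,b})$ in which $\Lambda_i$ bounds the Lagrangian cocore of a 2-handle. Relative to this disk, $\Lambda_i$ has Thurston--Bennequin number $-1$ and rotation number $0$.

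Attach a Stein 2-handle to $X$ along $J$. The cocore, the trace of the isotopy and the core of the new handle form an embedded sphere. It runs once over the new handle, so it is homologically nontrivial. Its square is $t-2$, and $c_1$ evaluates on it as $\pm(\rot_\tau(J)-\rot_\tau(\Lambda_i))$. Now apply \eqref{adj}.
\end{proof}

\subsection{Diffeomorphisms of the covers}
To use Lemma~\ref{lem-peak}, we must know that a diffeomorphism of $Y_{p,k}$ permutes the knot types of the $\Lambda_i$. This will follow from hyperbolic geometry. We use Thurston's hyperbolization theorems \cite{Th}, the orbifold theorem \cite{BLP,BMP}, and the following two facts.

The first is the hyperbolic Dehn surgery theorem for orbifolds \cite{DM,BMP}. Fill some torus cusps of a finite-volume hyperbolic 3-orbifold along homology classes that need not be primitive. If finitely many classes are avoided on each cusp, the result is hyperbolic, it has smaller volume, and the cores are geodesics. As the classes tend to infinity, the lengths of the cores tend to zero, while the lengths of all other primitive closed geodesics stay bounded below. The second fact is that the volumes of hyperbolic 3-orbifolds have a positive lower bound \cite{Me}.

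\begin{lemma}\label{lem-hyp}
The manifold $E=M\setminus(B\cup\Lambda')$ is hyperbolic.
\end{lemma}

\begin{proof}
The mapping torus $M_\phi=M\setminus B$ is hyperbolic because $\phi$ is pseudo-Anosov. Since $\lambda$ is non-separating, $\Lambda'$ represents a primitive, non-peripheral element of $\pi_1(M_\phi)$. Therefore $E$ is irreducible. It is not Seifert fibered, as it has the hyperbolic filling $M_\phi$. It remains to show that an incompressible torus $T\subset E$ is peripheral.

If $T$ is incompressible in $M_\phi$, it cuts off a neighborhood of the cusp. This neighborhood cannot contain $\Lambda'$, so $T$ is peripheral in $E$. Otherwise $T$ lies in a ball in $M_\phi$, or it bounds a solid torus.

In the first case, $T$ lifts to the universal cover $\tilde S\times\RR$. The preimage of $\Lambda'$ consists of disjoint lines in horizontal planes. A large box containing the lift of $T$ meets these lines in a trivial tangle. The complement of such a tangle has free fundamental group, which contradicts the incompressibility of $T$.

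In the second case, the solid torus contains $\Lambda'$, and its core is homotopic to $\Lambda'$ by primitivity. So it lifts to the cover of $M_\phi$ corresponding to $\langle\Lambda'\rangle$. This cover is the product of an open annulus with $\RR$, and the closed lift of $\Lambda'$ is its core. The complement of that core is $T^2\times\RR$, and the lift of $T$ is incompressible in it. Hence $T$ bounds a tubular neighborhood of $\Lambda'$.
\end{proof}

\begin{prop}\label{prop-rigid}
There is $k_0$ such that the following holds for all $k\geq k_0$. The knots $K_{a,b}$ with $a+b=k$ are hyperbolic. For every $p\geq2$, an orientation-preserving diffeomorphism of $Y_{p,k}$ takes each $\Lambda_i$ to a knot isotopic to some $\Lambda_j$, possibly with its orientation reversed.
\end{prop}

\begin{proof}
The knot complement is the filling of $E$ along $s_k$, so it is hyperbolic for large $k$. Let $C$ be the core of this filling, and let $C_1,\dots,C_p\subset Y_{p,k}$ be its lifts. Each $C_i$ maps homeomorphically to $C$, and $\Lambda_i$ is isotopic to a curve on the boundary of a tube around $C_i$.

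Call $(p,k)$ \emph{good} if $Y_{p,k}$ is irreducible, the $C_i$ are geodesics in hyperbolic pieces of its geometric decomposition, and every orientation-preserving isometry of the union of the hyperbolic pieces permutes them. Here the metrics are taken to be deck-invariant.

Goodness implies the statement for $Y_{p,k}$. Indeed, we can isotope a diffeomorphism so that it preserves the decomposition and is an isometry on the hyperbolic pieces, outside collars of the tori. This follows from Mostow rigidity together with \cite{Wal,GMT}. After composing with a deck transformation, we may assume that the diffeomorphism preserves a given $C_i$. An orientation-preserving isometry of a tube around a closed geodesic acts as $\pm1$ on the first homology of the boundary torus. So it preserves $\Lambda_i$ up to isotopy and orientation.

It remains to show that $(p,k)$ is good for all $p\geq 2$ and $k\geq k_0$. The following two steps do this, because the first leaves only finitely many values of $p$ to the second.

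\emph{Step 1: there are $p_1,k_1$ such that $(p,k)$ is good for all $p\geq p_1$ and $k\geq k_1$.}
The orbifold $Y_{p,k}/\ZZ_p$ is obtained from $E$ by filling along $s_k$ and along $p$ times the meridian of $B$. So there is $\epsilon>0$ such that, for all large $p$ and $k$, the manifold $Y_{p,k}$ is hyperbolic of volume less than $p\vol(E)$, and the $C_i$ are geodesics shorter than $\epsilon$. The only other primitive closed geodesic that can be shorter than $\epsilon$ is the branch locus $\tilde B$.

Let $G$ be the group of orientation-preserving isometries of $Y_{p,k}$. Suppose that $G$ does not permute the $C_i$. Then the orbit of $\tilde B$ consists of all $p+1$ curves. The stabilizer of $\tilde B$ contains the deck group, so $|G|\geq p(p+1)$. The hyperbolic orbifold $Y_{p,k}/G$ then has volume less than $\vol(E)/(p+1)$. This is impossible for large $p$.

\emph{Step 2: for each fixed $p\geq2$, the pair $(p,k)$ is good for all large $k$.}
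Let $Q$ be the orbifold whose underlying space is the solid torus $W=M\setminus\operatorname{int}\nu$, with singular locus $B$ of order $p$. Since $B$ bounds a page in $W$, every properly embedded two-sided surface transverse to $B$ meets it an even number of times. The hyperbolic manifold $E$ contains no essential sphere, disk or annulus. It follows that $Q$ has no bad 2-suborbifolds, is irreducible, and has incompressible boundary. By the orbifold theorem, $Q$ splits along essential toric 2-suborbifolds into hyperbolic and Seifert fibered pieces.

We claim that the piece $Q_0$ containing $\partial W$ is hyperbolic. Otherwise it contains an essential vertical annular 2-suborbifold with boundary on $\partial W$. This is either an annulus disjoint from $B$ or a disk with two cone points of order two. The annulus is impossible because $E$ is hyperbolic. The disk would be a meridian disk of $W$. Together with a meridian disk of $\nu$, it would form a non-separating sphere in $M$ that meets $B$ twice. This would give an essential annulus in the hyperbolic manifold $M_\phi$, which proves the claim.

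For large $k$, the filling of $Q_0$ along $s_k$ is hyperbolic, and the other pieces are unchanged. These pieces lift to a geometric decomposition of $Y_{p,k}$, which is therefore irreducible. As $k$ grows, the $C_i$ become shorter than all other primitive closed geodesics in all hyperbolic pieces. So every isometry permutes them.
\end{proof}

\subsection{Comparing the covers}

\begin{theorem}\label{thm-ab}
Let $a+b=a'+b'=k\geq k_0$. If the $p$-fold cyclic branched covers of $K_{a,b}$ and $K_{a',b'}$ are contactomorphic for some $p\geq2$, then $|a-b|=|a'-b'|$.
\end{theorem}

\begin{proof}
Let $f$ be a diffeomorphism of $Y_{p,k}$ taking $\xi_{a,b}$ to $\xi_{a',b'}$, with either co-orientation. It preserves the orientation of $Y_{p,k}$. Let $\tau$ and $\tau'$ be the trivializations given by Lemma~\ref{lem-rot}.

Fix $i$. By Proposition~\ref{prop-rigid}, there are an index $j$, a sign $\varepsilon_i$, and a smooth isotopy from $\Lambda_j$ to $\varepsilon_if(\Lambda_i)$. Let $t$ be the difference of contact framings along this isotopy. Lemma~\ref{lem-peak} for $\xi_{a',b'}$ gives $t\leq0$. Now apply $f^{-1}$ to the isotopy and run it backward. Lemma~\ref{lem-peak} for $\xi_{a,b}$ gives $-t\leq0$. Thus $t=0$, and the same lemma shows that
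$$
\rot_{\tau'}(f(\Lambda_i))=\varepsilon_i\rot_{\tau'}(\Lambda_j)=\varepsilon_i(b'-a').
$$

Two trivializations of an oriented plane field differ by a class in $H^1(Y_{p,k})$. By \eqref{null}, the sum of the rotation numbers of the $\Lambda_i$ is therefore independent of the trivialization. Reversing the co-orientation only changes its sign. Consequently,
$$
p\,|a-b|=\Bigl|\sum_i\rot_\tau(\Lambda_i)\Bigr|
=\Bigl|\sum_i\rot_{\tau'}(f(\Lambda_i))\Bigr|\leq p\,|a'-b'| .
$$
The opposite inequality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-stein}]
Choose $k\geq\max(k_0,2N)$ and put $L_i=K_{i,k-i}$ for $1\leq i\leq N$. These knots represent a single hyperbolic, strongly quasipositive knot of genus $g$. They have self-linking number $2g-1$ and Stein fillable covers. The numbers $k-2i$ are non-negative and distinct, so Theorem~\ref{thm-ab} shows that for every $p\geq 2$ the covers are pairwise non-contactomorphic.
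\end{proof}

\begin{remark}
By Theorem~\ref{thm-flype}, no two of the $L_i$ are related by a sequence of negative flypes and transverse isotopies. The proof does not give explicit values of $g$ and $k_0$, and it does not decide whether $K_{a,b}$ and $K_{b,a}$ have contactomorphic covers.
\end{remark}

\begin{thebibliography}{GMT}

\bibitem[BI]{BI} S.~Baader and M.~Ishikawa, \emph{Legendrian graphs and quasipositive diagrams}, Ann. Fac. Sci. Toulouse Math. 18 (2009).

\bibitem[BEV]{BEV} K.~Baker, J.~Etnyre and J.~Van Horn-Morris, \emph{Cabling, contact structures and mapping class monoids}, J. Differential Geom. 90 (2012).

\bibitem[BV]{BV} R.~\.I.~Baykur and J.~Van Horn-Morris, \emph{Topological complexity of symplectic 4-manifolds and Stein fillings}, J. Symplectic Geom. 14 (2016).

\bibitem[BM]{BM} J.~Birman and W.~Menasco, \emph{Stabilization in the braid groups II: Transversal simplicity of knots}, Geom. Topol. 10 (2006).

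\bibitem[BLP]{BLP} M.~Boileau, B.~Leeb and J.~Porti, \emph{Geometrization of 3-dimensional orbifolds}, Ann. of Math. 162 (2005).

\bibitem[BMP]{BMP} M.~Boileau, S.~Maillot and J.~Porti, \emph{Three-dimensional orbifolds and their geometric structures}, Panoramas et Synth\`eses 15, Soc. Math. France, 2003.

\bibitem[CH]{CH} V.~Colin and K.~Honda, \emph{Stabilizing the monodromy of an open book decomposition}, Geom. Dedicata 132 (2008).

\bibitem[DG]{DG} F.~Ding and H.~Geiges, \emph{Symplectic fillability of tight contact structures on torus bundles}, Algebr. Geom. Topol. 1 (2001).

\bibitem[DM]{DM} W.~Dunbar and G.~R.~Meyerhoff, \emph{Volumes of hyperbolic 3-orbifolds}, Indiana Univ. Math. J. 43 (1994).

\bibitem[El]{El} Y.~Eliashberg, \emph{Contact 3-manifolds twenty years since J.~Martinet's work}, Ann. Inst. Fourier 42 (1992).

\bibitem[Et]{Et} J.~Etnyre, \emph{Lectures on open book decompositions and contact structures}, Clay Math. Proc. 5, Amer. Math. Soc., 2006.

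\bibitem[EH]{EH} J.~Etnyre and K.~Honda, \emph{Cabling and transverse simplicity}, Ann. of Math. 162 (2005).

\bibitem[GMT]{GMT} D.~Gabai, G.~R.~Meyerhoff and N.~Thurston, \emph{Homotopy hyperbolic 3-manifolds are hyperbolic}, Ann. of Math. 157 (2003).

\bibitem[Gi]{Gi} E.~Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001).

\bibitem[GS]{GS} R.~Gompf and A.~Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.

\bibitem[HKP]{HKP} S.~Harvey, K.~Kawamuro and O.~Plamenevskaya, \emph{On transverse knots and branched covers}, Int. Math. Res. Not. (2009); arXiv:0712.1557.

\bibitem[Ho1]{Ho1} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).

\bibitem[Ho2]{Ho2} K.~Honda, \emph{Gluing tight contact structures}, Duke Math. J. 115 (2002); arXiv:math/0102029.

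\bibitem[KN]{KN} M.~Kegel and I.~Nonino, \emph{Transverse knots determined by their cyclic branched covers}, arXiv:2603.25805.

\bibitem[LO]{LO} P.~Lambert-Cole and D.~O'Donnol, \emph{Planar Legendrian graphs}, arXiv:1604.00836.

\bibitem[LNS]{LNS} R.~Lipshitz, L.~Ng and S.~Sarkar, \emph{On transverse invariants from Khovanov homology}, Quantum Topol. 6 (2015).

\bibitem[LM]{LM} P.~Lisca and G.~Mati\'c, \emph{Tight contact structures and Seiberg--Witten invariants}, Invent. Math. 129 (1997).

\bibitem[Me]{Me} R.~Meyerhoff, \emph{A lower bound for the volume of hyperbolic 3-orbifolds}, Duke Math. J. 57 (1988).

\bibitem[NOT]{NOT} L.~Ng, P.~Ozsv\'ath and D.~Thurston, \emph{Transverse knots distinguished by knot Floer homology}, J. Symplectic Geom. 6 (2008).

\bibitem[Pla]{Pla} O.~Plamenevskaya, \emph{Transverse knots, branched double covers and Heegaard Floer contact invariants}, J. Symplectic Geom. 4 (2006).

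\bibitem[Th]{Th} W.~Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982).

\bibitem[Wal]{Wal} F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).

\bibitem[Wa]{Wa} A.~Wand, \emph{Tightness is preserved by Legendrian surgery}, Ann. of Math. 182 (2015).

\end{thebibliography}

\end{document}
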